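\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]

\title[Decoupling of the Calogero--Moser operator]{Decoupling of the Calogero--Moser operator in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Laurent version of the Calogero--Moser operator in infinite dimension is shown to be conjugate to the sum of two ordinary ones and a term with constant coefficients proportional to $k+1$. This gives a closed formula for the Jack--Laurent symmetric functions and a short proof of the theorems of Sergeev and Veselov about them. At $k=-1$ only one term of the formula survives, and it is the Jacobi--Trudi determinant.
\end{abstract}

\section{Introduction}

After the ground state is factored out, the quantum Calogero--Moser--Sutherland (CMS) system of $N$ particles is governed by the operator
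\begin{equation}\label{CM}
\mathcal L^{(N)}=\sum_{i=1}^N\left(z_i\frac{\partial}{\partial z_i}\right)^2
-k\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}\left(z_i\frac{\partial}{\partial z_i}-z_j\frac{\partial}{\partial z_j}\right).
\end{equation}
Its symmetric polynomial eigenfunctions are the Jack polynomials $P_\lambda$ with Macdonald's parameter equal to $-1/k$, see \cite{Ma,St}.

Sergeev and Veselov \cite{SV1} lifted (\ref{CM}) to an operator $\mathcal L$ on the algebra generated by both positive and negative power sums, with a parameter $p_0$ in place of $N$. They proved that for generic $k,p_0$ it has distinguished eigenfunctions $P_{\lambda,\mu}(k,p_0)$, the {\it Jack--Laurent symmetric functions} (\cite{SV1}, Theorem 4.1). The result singled out in their abstract and introduction is that for generic $p_0$ these functions have a limit as $k\to-1$, which is independent of $p_0$ and is a determinant of Jacobi--Trudi type (\cite{SV1}, Theorem 7.1). Our aim is a simpler proof of this result, together with the theorems on which its statement rests.

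The argument outlined in \cite{SV1} goes through finite dimension. To carry it out one has to make $\mathcal L$ triangular in a monomial basis depending on $p_0$, show that the limit exists, convert a Schur polynomial with an $N$-dependent diagram into a determinant of fixed size (an identity found in \cite{CK,Ko}) and interpolate in $N$. The later paper \cite{SV2} constructs $P_{\lambda,\mu}$ box by box, using the explicit Pieri coefficients and spectral projectors.

The main idea of the present note is to replace these steps by one identity:
$$
\mathcal L=T\Big(\mathcal L^++\mathcal L^--\frac{2(1+k)}{k}\,K\Big)T^{-1}.
$$
Here $\mathcal L^\pm$ are two commuting copies of the ordinary CMS operator, while $K$ and $\log T$ are second order operators with constant coefficients, which lower the degree. The identity is checked by a linear substitution. It gives $P_{\lambda,\mu}$ as a terminating geometric series, whose $n$-th term contains the factor $(1+k)^n$. The existence of the limit, its independence of $p_0$ and its value can then be read off. Finite dimension is needed only to compare this series with the original definition.

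Several ingredients have earlier counterparts. At $k=-1$ the operator $T$ is the differential form of Koike's formula for the universal rational characters \cite{Ko}, used by Tsuda \cite{Ts}; for the related Wick products see \cite{Da}. The splitting of the Laplacian on $U(N)$ into two chiral parts is familiar from two-dimensional Yang--Mills theory \cite{Do}. A similar Hamiltonian, with a different coupling term which also vanishes in the Schur case, defines the generalized Jack polynomials \cite{MO,MS}. Expansions of composite Macdonald polynomials in products of ordinary ones were computed in \cite{AKMM}, and perturbation series for Jack polynomials appear in \cite{GP}. We have not met the identity above for general $k$, or its use for the functions $P_{\lambda,\mu}$.

Section 2 recovers Theorems 2.1 and 3.1 of \cite{SV1} by essentially the original computation, which is included to keep the text self-contained. The identity is proved in Section 3. In Sections 4 and 5 we deduce Theorems 4.1 and 7.1 of \cite{SV1}. No result of \cite{SV1,SV2} is used. We do not discuss the higher integrals or the Pieri formula, and for irrational $k$ the paper \cite{SV2} locates the exceptional values of $p_0$ more precisely than we do.

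\section{Laurent CMS operator in infinite dimension}

Let $\Lambda^\pm$ be the polynomial algebra in the variables $p_a$, $a\in\mathbb Z\setminus\{0\}$, and let $\Lambda^+$ be the subalgebra generated by $p_a$ with $a>0$, that is, the algebra of symmetric functions. We regard $p_0$ as a parameter. The involution $*$ is defined by $p_a^*=p_{-a}$, and the homomorphism $\varphi_N$ by
$$
\varphi_N(p_a)=z_1^a+\dots+z_N^a,\qquad a\in\mathbb Z,
$$
so that it includes the specialization $p_0=N$.

For $N\ge 2M$ the images of $p_{\pm1},\dots,p_{\pm M}$ are algebraically independent, because a maximal minor of their Jacobi matrix $(az_i^{a-1})$ is a generalized Vandermonde determinant. Hence an element depending polynomially on $p_0$ is determined by its images under $\varphi_N$ for large $N$.

In all the operators below the summation indices $a,b$ are positive. Put
$$
D_a=a\frac{\partial}{\partial p_a},\qquad D_a^*=a\frac{\partial}{\partial p_{-a}},
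$$
$$
\mathcal L^+=\sum_{a,b}p_{a+b}D_aD_b-k\sum_{a,b}p_ap_bD_{a+b}+\sum_a\big((1+k)a-kp_0\big)p_aD_a .
$$
Let $\mathcal L^-=*\circ\mathcal L^+\circ *$ and
\begin{equation}\label{L}
\mathcal L=\mathcal L_{k,p_0}=\mathcal L^++\mathcal L^--2\sum_{a,b}p_{a-b}D_aD_b^* .
\end{equation}
This is the operator $\mathcal L^{(\pm\infty)}_{k,p_0}$ of \cite{SV1}, where $\partial_a=D_a$ and $\partial_{-a}=-D_a^*$.

\begin{thm}\label{lift}
{\em i)} Among the operators on $\Lambda^\pm$ polynomial in $p_0$, only $\mathcal L$ satisfies $\varphi_N\circ\mathcal L=\mathcal L^{(N)}\circ\varphi_N$ for all $N$. The same is true for its restriction $\mathcal L^+$ to $\Lambda^+$.

{\em ii)} The operator $\mathcal L$ commutes with $*$. For the automorphism $\theta:p_a\mapsto kp_a$ $(a\ne0,\ k\neq 0)$ one has $\theta^{-1}\circ\mathcal L_{k,p_0}\circ\theta=k\mathcal L_{k^{-1},\,kp_0}$.
\end{thm}

(The last parameter is printed as $k^{-1}p_0$ in \cite{SV1} and is corrected in \cite{SV2}.)

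\begin{proof}
Both $\mathcal L$ and $\mathcal L^{(N)}$ have second order and kill the constants, so it is enough to compare them on the power sums and their pairwise products. For each of them the defect in the Leibniz rule on $p_ap_b$ is $2ab\,p_{a+b}$, for all nonzero $a,b$. For $a>0$ we have
$$
\sum_{i<j}(z_i+z_j)\frac{z_i^a-z_j^a}{z_i-z_j}
=\sum_{i\ne j}\sum_{b=1}^{a}z_i^bz_j^{a-b}
=(N-a)p_a+\sum_{b=1}^{a-1}p_bp_{a-b},
$$
so the two operators agree on $p_a$. The case $a<0$ follows, since (\ref{CM}) is invariant under $z_i\mapsto z_i^{-1}$. Uniqueness holds because the images under $\varphi_N$ determine an element. Part ii) is seen term by term, since conjugation by $\theta$ divides $p_{\pm a}$ by $k$ and multiplies $D_a,D_a^*$ by $k$.
\end{proof}

\section{Decoupling of the operator}

For $k\ne0$ introduce
$$
T=\exp\Big(\frac1k\sum_a\frac{D_aD_a^*}{a}\Big),\qquad
K=\sum_a aD_aD_a^*,\qquad \varepsilon=\frac{2(1+k)}{k}.
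$$
The operator $T$ is well defined and invertible, since its series terminates on every polynomial.

\begin{thm}\label{dec}
The Laurent CMS operator can be written as
\begin{equation}\label{key}
\mathcal L=T\,(\mathcal L^++\mathcal L^--\varepsilon K)\,T^{-1}.
\end{equation}
\end{thm}

\begin{proof}
The operator $T$ commutes with $*$ and with all $D_a,D_a^*$, and $Tp_aT^{-1}=p_a+k^{-1}D_a^*$ for $a>0$. Making this substitution in $\mathcal L^+$ we get
\begin{align*}
T\mathcal L^+T^{-1}=\mathcal L^+&+\frac1k\sum_{a,b}\big(D^*_{a+b}D_aD_b-D_{a+b}D_a^*D_b^*\big)\\
&-2\sum_{a,b}p_aD_{a+b}D_b^*-p_0\sum_aD_aD_a^*+\frac{\varepsilon}{2}K .
\end{align*}
Add to this equality its image under $*$. The third order sum changes sign under $*$ and cancels. The next two sums together with their images make up the last term of (\ref{L}), split into the parts with $a>b$, $a<b$ and $a=b$. Thus $T(\mathcal L^++\mathcal L^-)T^{-1}=\mathcal L+\varepsilon K$, and it remains to note that $T$ commutes with $K$.
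\end{proof}

\section{Jack--Laurent symmetric functions}

From now on $k\in\mathbb C\setminus\mathbb Q_{\ge0}$. We need two textbook facts about the ordinary Jack functions $P_\lambda\in\Lambda^+$ (see \cite{Ma}, Sections VI.4, VI.7, VI.10, and \cite{St}).

\smallskip
(J1) One has $P_\lambda=m_\lambda+\sum_{\alpha<\lambda}u_{\lambda\alpha}(k)m_\alpha$, where $<$ is the dominance order and $u_{\lambda\alpha}$ are rational functions with poles only in $\mathbb Q_{>0}$. At $k=-1$ this is the Schur function $s_\lambda$. It is an eigenfunction of $\mathcal L^+$ with the eigenvalue
$$
E_\lambda=\sum_{(i,j)\in\lambda}\big(2j-1+k(2i-1-p_0)\big).
$$
For $\alpha<\lambda$ the difference $E_\lambda-E_\alpha$ has the form $A-kB$ with positive integers $A,B$. For $N\ge l(\lambda)$ the Jack polynomial $\varphi_N(P_\lambda)$ is the only eigenfunction of $\mathcal L^{(N)}$ of the above triangular form.

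\smallskip
(J2) In two sets of variables $P_\lambda(x,y)=\sum_{\alpha\subset\lambda}P_\alpha(x)P_{\lambda/\alpha}(y)$. Since $p_a(x,y)=p_a(x)+p_a(y)$, the terms linear in $p_a(y)$ show that $D_aP_\lambda$ is a combination of the $P_\alpha$ with $\alpha\subset\lambda$, $|\alpha|=|\lambda|-a$.

\smallskip
Fix partitions $\lambda,\mu$ of lengths $r,s$ and put $E=E_\lambda+E_\mu$. Let $V$ be the span of the products
$$
P_\alpha P_\beta^*,\qquad \alpha\subset\lambda,\quad\beta\subset\mu,\quad|\lambda/\alpha|=|\mu/\beta|>0 .
$$
By (J2) the operators $K$ and $T-1$ map both $P_\lambda P_\mu^*$ and $V$ into $V$. The operator $\mathcal L^++\mathcal L^--E$ kills $P_\lambda P^*_\mu$ and multiplies $P_\alpha P_\beta^*$ by $-\delta_{\alpha,\beta}$, where
\begin{equation}\label{delta}
\delta_{\alpha,\beta}=\sum_{(i,j)\in\lambda/\alpha\,\sqcup\,\mu/\beta}\big(2j-1+k(2i-1-p_0)\big).
\end{equation}
Each of these numbers vanishes for exactly one value of $p_0$. Away from these values let $R$ be the inverse of $\mathcal L^++\mathcal L^--E$ on $V$, and define
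\begin{equation}\label{P}
P_{\lambda,\mu}(k,p_0)=T\sum_{n\ge0}(\varepsilon RK)^n\,\big(P_\lambda P_\mu^*\big).
\end{equation}
The sum, which we denote by $f$, is finite because $K$ lowers the degree in each of the two groups of variables. It satisfies $f=P_\lambda P_\mu^*+\varepsilon RKf$, whence $(\mathcal L^++\mathcal L^--E)f=\varepsilon Kf$. By Theorem \ref{dec} we obtain
\begin{equation}\label{eig}
\mathcal LP_{\lambda,\mu}=EP_{\lambda,\mu},\qquad P_{\lambda,\mu}\in P_\lambda P_\mu^*+V .
\end{equation}
The function (\ref{P}) is rational in $k,p_0$, and it is regular wherever $k\notin\mathbb Q_{\ge0}$ and all $\delta_{\alpha,\beta}\neq0$. For example,
\begin{equation}\label{p11}
P_{1,1}=p_1p_{-1}+\frac1k-\frac{1+k}{k(1+k-kp_0)}=p_1p_{-1}-\frac{p_0}{1+k-kp_0}.
\end{equation}

Let us compare (\ref{P}) with the definition in \cite{SV1}, which is given in terms of monomials. For $N\ge r+s$ put
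$$
\chi=\chi(\lambda,\mu)=(\lambda_1,\dots,\lambda_r,0,\dots,0,-\mu_s,\dots,-\mu_1)\in\mathbb Z^N
$$
and let $m_\chi$ be the sum of the distinct permutations of $z^\chi$. The {\it monomial function} $m_{\lambda,\mu}$ is the element, polynomial in $p_0$, with $\varphi_N(m_{\lambda,\mu})=m_\chi$ for all such $N$. Its existence follows from the classical formula
$$
\sum_{i_1,\dots,i_n\ \mathrm{distinct}}z_{i_1}^{c_1}\cdots z_{i_n}^{c_n}
=\sum_{w\in S_n}\operatorname{sgn}(w)\prod_{C}p_{\,\sum_{j\in C}c_j},
$$
where $C$ runs over the cycles of $w$. (On the right a sequence $(i_1,\dots,i_n)$ is counted with the sum of the signs over its stabilizer, which is zero if it has a repetition.) Take for $c_j$ the nonzero entries of $\chi$ and divide by the factorials of their multiplicities. The permutations with no cycle mixing positive and negative entries give $m_\lambda m_\mu^*$. The others give terms of lower degree, if we set $\deg p_a=|a|$. Hence the $m_{\lambda,\mu}$ form a basis of $\Lambda^\pm$ over $\mathbb C[p_0]$.

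Write $(\rho,\sigma)\preccurlyeq(\lambda,\mu)$ if $|\rho|-|\sigma|=|\lambda|-|\mu|$ and for all $n$
$$
\rho_1+\dots+\rho_n\le\lambda_1+\dots+\lambda_n,\qquad
\sigma_1+\dots+\sigma_n\le\mu_1+\dots+\mu_n .
$$
There are finitely many such pairs.

\begin{thm}\label{JL}
Let $k\in\mathbb C\setminus\mathbb Q_{\ge0}$.

{\em i)} For all but finitely many $p_0$ the function (\ref{P}) is the unique eigenfunction of $\mathcal L$ of the form
\begin{equation}\label{tri}
m_{\lambda,\mu}+\sum_{(\rho,\sigma)\prec(\lambda,\mu)}u_{\rho,\sigma}\,m_{\rho,\sigma}.
\end{equation}

{\em ii)} It is regular at $p_0=N$ for every positive integer $N\ge r+s$, and for any integer $a\ge\mu_1$
$$
\varphi_N\big(P_{\lambda,\mu}(k,N)\big)=(z_1\cdots z_N)^{-a}P_{\nu}(z_1,\dots,z_N),\qquad \nu=\chi+(a,\dots,a).
$$

{\em iii)} $P_{\lambda,\mu}^*=P_{\mu,\lambda}$.
\end{thm}

\begin{proof}
We start with ii). Let $d=|\lambda/\alpha|=|\mu/\beta|>0$. At $p_0=N$ the sum (\ref{delta}) equals $A-kB$ with integers $A>0$ and
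$$
B\ge d(N+1-2r)+d(N+1-2s)>0 .
$$
It is therefore nonzero, which proves the regularity.

By (\ref{eig}) and (J1) every monomial of $\varphi_N(P_{\lambda,\mu})$ has the form $z^{\xi-\eta}$ with $\xi,\eta\in\mathbb Z_{\ge0}^N$ and $|\xi|-|\eta|=|\lambda|-|\mu|$, where any $n$ entries of $\xi$ add up to at most $\lambda_1+\dots+\lambda_n$, and likewise for $\eta$ and $\mu$. The positive and negative parts of $\xi-\eta$ are entrywise at most $\xi$ and $\eta$, so they obey the same bounds. Moreover, $\xi-\eta=\chi$ forces $\xi$ and $\eta$ to be the positive and negative parts of $\chi$. This happens only in the term $P_\lambda P_\mu^*$, and with coefficient $1$. Thus
\begin{equation}\label{supp}
\varphi_N(P_{\lambda,\mu})\in m_\chi+\operatorname{span}\{m_{\chi(\rho,\sigma)}:\ (\rho,\sigma)\prec(\lambda,\mu),\ l(\rho)+l(\sigma)\le N\}.
\end{equation}
Each $\chi(\rho,\sigma)$ here has entries at least $-\mu_1$ and is dominated by $\chi$: compare the sums of the first $n$ entries if $n\le N-s$, and of the last $N-n$ entries otherwise. By Theorem \ref{lift} the left-hand side of (\ref{supp}) is a homogeneous eigenfunction of $\mathcal L^{(N)}$. It remains one after multiplication by $(z_1\cdots z_N)^a$, which only shifts every $z_i\partial/\partial z_i$ by $a$. The product is $P_\nu$ by the last statement of (J1).

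To prove i), expand $P_{\lambda,\mu}$ in the basis $m_{\rho,\sigma}$. The coefficients are rational in $p_0$. By (\ref{supp}) they are as required in (\ref{tri}) for all large integers $p_0$, and hence identically.

Consequently, for all but finitely many $p_0$ the eigenfunctions $P_{\rho,\sigma}$ with $(\rho,\sigma)\preccurlyeq(\lambda,\mu)$ form a unitriangular basis in the span of the corresponding $m_{\rho,\sigma}$. For uniqueness it remains to see that $E_\rho+E_\sigma\ne E$ when $(\rho,\sigma)\prec(\lambda,\mu)$. If $|\rho|<|\lambda|$, the two sides have different coefficients at $p_0$, so only one value of $p_0$ is excluded. Otherwise $\rho\le\lambda$ and $\sigma\le\mu$, and by (J1) the difference is $A-kB$ with positive integers $A,B$, which is nonzero.

Part iii) is immediate from (\ref{P}), since $*$ commutes with $T$, $K$ and $\mathcal L^++\mathcal L^-$.
\end{proof}

\section{Special case $k=-1$: Jacobi--Trudi formula}

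Let $h_n\in\Lambda^+$ be the complete symmetric functions, with $h_n=0$ for $n<0$, so that
$$
H(t)=\sum_nh_nt^n=\exp\sum_{a>0}\frac{p_at^a}{a}.
$$

\begin{thm}\label{JT}
Let $\lambda,\mu$ be partitions of lengths $r,s$. For all $p_0$ outside a finite set of rational numbers the limit of $P_{\lambda,\mu}(k,p_0)$ as $k\to-1$ exists, is independent of $p_0$ and equals the determinant of order $r+s$
\begin{equation}\label{det}
\left|\begin{array}{cccc}
h^*_{\mu_s}&h^*_{\mu_s-1}&\ldots&h^*_{\mu_s-s-r+1}\\
\vdots&\vdots&&\vdots\\
h^*_{\mu_1+s-1}&h^*_{\mu_1+s-2}&\ldots&h^*_{\mu_1-r}\\
h_{\lambda_1-s}&h_{\lambda_1-s+1}&\ldots&h_{\lambda_1+r-1}\\
\vdots&\vdots&&\vdots\\
h_{\lambda_r-s-r+1}&h_{\lambda_r-s-r+2}&\ldots&h_{\lambda_r}
\end{array}\right| .
\end{equation}
\end{thm}

(We have corrected the misprints in the indices of the first and last rows in \cite{SV1}.)

\begin{proof}
At $k=-1$ the denominators (\ref{delta}) become $\sum(2j-2i+p_0)$. If $p_0$ is not one of their zeros, every factor in (\ref{P}) is regular at $k=-1$. Since $\varepsilon=0$ there, only the term $n=0$ survives:
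$$
\lim_{k\to-1}P_{\lambda,\mu}=T(s_\lambda s_\mu^*),\qquad T=\exp\Big(-\sum_a\frac{D_aD_a^*}{a}\Big).
$$
This does not contain $p_0$.

It remains to recognize the determinant (cf. \cite{Ko,Ts}). Put
$$
G=\prod_{i=1}^rH(t_i)\prod_{j=1}^sH^*(u_j).
$$
The operators $D_a$ and $D_a^*$ multiply $G$ by $\sum_it_i^a$ and $\sum_ju_j^a$ respectively, so
$$
TG=\prod_{i,j}(1-t_iu_j)\,G .
$$
Consider the Vandermonde determinant
$$
W(w_1,\dots,w_n)=\det\big(w_q^{\,q-l}\big)_{q,l=1}^n=\prod_{q<q'}\Big(1-\frac{w_{q'}}{w_q}\Big).
$$
Extracting coefficients row by row, we see that (\ref{det}) is the coefficient of $t^\lambda u^\mu$ in
\begin{align*}
W(u_s^{-1},\dots,u_1^{-1},t_1,\dots,t_r)\,G&=W(t)\,W(u)\prod_{i,j}(1-t_iu_j)\,G\\
&=T\big(W(t)\,W(u)\,G\big).
\end{align*}
In the same way the coefficient of $t^\lambda u^\mu$ in $W(t)W(u)G$ is
$$
\det(h_{\lambda_i-i+j})\det(h^*_{\mu_i-i+j})=s_\lambda s_\mu^*
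$$
by the classical Jacobi--Trudi formula (\cite{Ma}, I.(3.4)). Hence (\ref{det}) equals $T(s_\lambda s_\mu^*)$.
\end{proof}

Some values of $p_0$ do have to be excluded. Formula (\ref{p11}) gives the limit $p_1p_{-1}-1$ when $p_0\ne0$, and $p_1p_{-1}$ when $p_0=0$.

\begin{thebibliography}{99}

\bibitem{AKMM} H. Awata, H. Kanno, A. Mironov, A. Morozov, {\it Can tangle calculus be applicable to hyperpolynomials?} arXiv:1905.00208.

\bibitem{CK} C.J. Cummins, R.C. King, {\it Composite Young diagrams, supercharacters of $U(M/N)$ and modification rules.} J. Phys. A {\bf 20} (1987), 3121--3133.

\bibitem{Da} A. Dahlqvist, {\it Large $N$ limit of Wilson loops on orientable closed surfaces in the light of Koike--Schur--Weyl duality and spin networks.} arXiv:2603.11374, Appendix D.

\bibitem{Do} M.R. Douglas, {\it Conformal field theory techniques in large $N$ Yang--Mills theory.} arXiv:hep-th/9311130.

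\bibitem{GP} N. Gurappa, P.K. Panigrahi, {\it Free harmonic oscillators, Jack polynomials and Calogero--Sutherland systems.} arXiv:hep-th/9910123.

\bibitem{Ko} K. Koike, {\it On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters.} Adv. Math. {\bf 74} (1989), 57--86.

\bibitem{Ma} I.G. Macdonald, {\it Symmetric functions and Hall polynomials.} 2nd edition, Oxford Univ. Press, 1995.

\bibitem{MO} D. Maulik, A. Okounkov, {\it Quantum groups and quantum cohomology.} Ast\'erisque {\bf 408} (2019).

\bibitem{MS} A. Morozov, A. Smirnov, {\it Finalizing the proof of AGT relations with the help of the generalized Jack polynomials.} arXiv:1307.2576.

\bibitem{SV1} A.N. Sergeev, A.P. Veselov, {\it Calogero--Moser operators in infinite dimension.} arXiv:0910.1984.

\bibitem{SV2} A.N. Sergeev, A.P. Veselov, {\it Jack--Laurent symmetric functions.} arXiv:1310.2462.

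\bibitem{St} R.P. Stanley, {\it Some combinatorial properties of Jack symmetric functions.} Adv. Math. {\bf 77} (1989), 76--115.

\bibitem{Ts} T. Tsuda, {\it Universal characters and an extension of the KP hierarchy.} Comm. Math. Phys. {\bf 248} (2004), 501--526.

\end{thebibliography}

\end{document}
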